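\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Exclusion process with free boundaries and optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Masi, Ferrari and Presutti proved a hydrodynamic limit for the symmetric
simple exclusion process on $\Z$ in which, at equal rates, the rightmost
particle is removed and the leftmost hole is filled. We give a short proof of
their theorem under the same hypotheses. The limiting mass to the right of a
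point is the value of an optimal stopping problem for Brownian motion, and
convergence follows from one second moment estimate and the optional stopping
theorem.

\medskip\noindent
\textbf{Keywords} Hydrodynamic limit $\cdot$ Free boundary problems $\cdot$
Optimal stopping
\end{abstract}

\section{Introduction}

When the heat equation is posed in an unknown interval, with both the value and
the flux prescribed at the endpoints, the hard part of the problem is the motion
of the endpoints. A classical remedy is to integrate once in space. One obtains
an obstacle problem, which is solved by optimally stopping a Brownian motion and
in which the endpoints no longer appear. In this paper we apply this remedy
directly to a particle system.

The system was introduced by De Masi, Ferrari and Presutti \cite{DFP}. Its
states are the configurations $\eta\in\{0,1\}^\Z$ that have a rightmost
particle, at $R(\eta)$, and a leftmost hole, at $L(\eta)$. The contents of any
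two neighboring sites are exchanged at rate $\frac12$; this is the symmetric
simple exclusion process (SSEP). In addition the site $R(\eta)$ is emptied at
rate $j\e$ and, independently, the site $L(\eta)$ is filled at rate $j\e$. Here
$j>0$ is fixed and $\e\in(0,1]$ is the scaling parameter.

Let $\cR$ be the set of functions $\rho:\R\to[0,1]$ such that
$L(\rho):=\inf\{r:\rho(r)<1\}$ and $R(\rho):=\sup\{r:\rho(r)>0\}$ are finite and
$\rho$ is continuous in $(L(\rho),R(\rho))$. We fix $\rho\in\cR$ and initial
configurations $\eta^{(\e)}$ with
\begin{equation}\label{init}
d_\e:=\sup_{a\le b}\Bigl|\e\sum_{\e x\in[a,b]}\eta^{(\e)}(x)
-\int_a^b\rho(r)\,dr\Bigr|\longrightarrow0\qquad(\e\to0),
\end{equation}
and we call $(\eta^{(\e)}_t)$ the process started from $\eta^{(\e)}$. The main
result of \cite{DFP} is the following.

\begin{theorem}\label{thm1}
There are $\rho_t\in\cR$, $t\ge0$, with $\rho_0=\rho$, such that for all $t\ge0$
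and $\gamma>0$
\begin{equation}\label{conv}
\lim_{\e\to0}P\Bigl(\sup_{a\le b}\Bigl|\e\sum_{\e x\in[a,b]}
\eta^{(\e)}_{\e^{-2}t}(x)-\int_a^b\rho_t(r)\,dr\Bigr|>\gamma\Bigr)=0 .
\end{equation}
\end{theorem}

Our proof starts from a formula for the limit. Put
\[
f_0(r):=\int_r^\infty\rho,\qquad
m:=\int_0^\infty\rho-\int_{-\infty}^0(1-\rho),\qquad V(r):=(m-r)^+ .
\]
Let $W$ be a standard Brownian motion, started from $r$ under $\E_r$, and define
\begin{equation}\label{value}
f_t(r):=\sup_{\tau\le t}\E_r\bigl[Y_\tau-j\tau\bigr],\qquad
Y_\tau:=\begin{cases}V(W_\tau)&\text{if }\tau<t,\\
f_0(W_t)&\text{if }\tau=t,\end{cases}
\end{equation}
where the supremum is over the stopping times of $W$ with values in $[0,t]$. We
prove Theorem~\ref{thm1} with
\[
\rho_t=-f_t',\qquad t>0 .
\]
Primes always denote space derivatives.

The same formula controls the discretized evolution by which the limit is
described in \cite{DFP}. Let $G_sh(r):=\E_r h(W_s)$ be the heat semigroup. Let
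$\Gamma^\kappa$ be the map that removes the rightmost mass $\kappa$ from a
density and uses it to fill the leftmost empty space (see
Subsection~\ref{sec:delta}). For $\delta>0$ set $\rho^\delta_0:=\rho$ and, for
$n=0,1,\dots$,
\begin{equation}\label{delta}
\rho^\delta_t:=G_{t-n\delta}\,\rho^\delta_{n\delta}\quad
(n\delta\le t<(n+1)\delta),\qquad
\rho^\delta_{(n+1)\delta}:=\Gamma^{j\delta}G_\delta\,\rho^\delta_{n\delta}.
\end{equation}
The next statement is Theorem 2 of \cite{DFP}, where the bound is stated with
$2j\delta$.

\begin{theorem}\label{thm2}
For all $\delta>0$, $t\ge0$ and $a<b$ we have
$\bigl|\int_a^b(\rho^\delta_t-\rho_t)\bigr|\le j\delta$.
\end{theorem}

It was conjectured in \cite{DFP} that, with $L_t:=L(\rho_t)$ and
$R_t:=R(\rho_t)$,
\begin{equation}\label{fbp}
\partial_t\rho_t=\tfrac12\rho_t''\ \text{ in }(L_t,R_t),\qquad
\rho_t(L_t)=1,\quad\rho_t(R_t)=0,\qquad\rho_t'(L_t)=\rho_t'(R_t)=-2j .
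\end{equation}
As a by-product we obtain \eqref{fbp}, with the flux conditions in weak form.

\begin{theorem}\label{thm3}
The set $\Omega:=\{(t,r):t>0,\ L_t<r<R_t\}$ is open, and in $\Omega$ the function
$\rho_t(r)$ is a smooth solution of the heat equation with values in $(0,1)$.
For $t>0$, $\rho_t$ is continuous on $\R$, so that $\rho_t(L_t)=1$ and
$\rho_t(R_t)=0$. For all $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
\int\varphi\,(\rho_t-\rho)\,dr=\int_0^t\Bigl\{\frac12\int\varphi''\rho_s\,dr
+j\varphi(L_s)-j\varphi(R_s)\Bigr\}\,ds .
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm1} in \cite{DFP}, the only one we know of, is by
the method of barriers. An order preserving coupling traps the system between
two processes whose births and deaths are grouped at discrete times. The limits
of these two processes are found from bounds on the correlation functions of the
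SSEP and on the quantiles. The time step is then sent to zero, and a further
approximation, by a harness process, enters the proof that the boundaries are
finite. Barriers have also been used for independent and for branching particles
with removal at the edge \cite{CDGP,book,NBBM}. For diffusing particles with
selection, Atar \cite{Atar} argues instead by tightness and uniqueness for a
weak form of the free boundary problem, the uniqueness being again proved with
barriers. Atar and Budhiraja \cite{AB} use a weak form for the cumulative mass in
the Atlas model. Lacoin \cite{Lacoin} derives a problem similar to \eqref{fbp}
from a pinning dynamics, after first solving it classically.

The proof given here needs no coupling, auxiliary particle system, correlation
bound or uniqueness theorem. Up to a small error, the mass to the right of a
point solves the heat equation with a random source. This source is never less
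than $-j$, and it equals $-j$ wherever the mass lies above the obstacle $V$.
These are exactly the two properties that identify the value of the stopping
problem \eqref{value}.

Several of the ideas have earlier sources. The description of a configuration as
an interface above a cone, the random walk of the median, and the use of a
parabola to confine the boundaries come from \cite{DFP}. The link between optimal
stopping and free boundary problems for the heat equation is classical, see van
Moerbeke \cite{vM}, and near each boundary our obstacle problem is the oxygen
consumption problem of Crank and Gupta \cite{CG}. The closest precedent for
\eqref{value} is the work of Ekstr\"om and Janson \cite{EJ}, who relate Brownian
motion killed at a boundary at a prescribed rate to a time-reversed stopping
problem. Subtracting the noise so as to treat an obstacle problem path by path is
a device of Nualart and Pardoux \cite{NP}. Our contribution is to run the
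verification argument of optimal stopping on the particle system itself. No
result of the papers just mentioned is used.

In Section~\ref{sec:model} we compute the drift of the integrated density, and in
Section~\ref{sec:hydro} we prove that it converges to $f_t$. The proof of
Theorem~\ref{thm1} is completed in Subsection~\ref{sec:reg}. The remaining two
subsections contain the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

\section{The free boundary SSEP and its interface}\label{sec:model}

The process is a Markov chain on a countable set, and it does not explode.
Indeed, at most $R(\eta)-L(\eta)+2$ exchanges change $\eta$, and $R-L$ can
increase only through the exchanges at $\{L-1,L\}$ and $\{R,R+1\}$, by at most
$2$ each time. We speed up time by $\e^{-2}$ and call $\cL$ the resulting
generator. Thus each exchange has rate $\frac12\e^{-2}$, and births and deaths
have rate $j/\e$ each.

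\paragraph{The interface.}
A \emph{density} is a measurable $u:\R\to[0,1]$ for which
\[
F(r;u):=\int_r^\infty u,\qquad \hat F(r;u):=\int_{-\infty}^r(1-u)
\]
are finite. Its \emph{median} is $m(u):=F(0;u)-\hat F(0;u)$ and its
\emph{interface} is $F(\cdot\,;u)$, a non increasing $1$-Lipschitz function.
Since $\hat F-F$ has derivative $1$,
\begin{equation}\label{cone}
\hat F(r;u)=F(r;u)+r-m(u),\qquad
F(r;u)-(m(u)-r)^+=\min\{F(r;u),\hat F(r;u)\}\ge0 .
\end{equation}
In particular $f_0\ge V$.

To a configuration $\eta$ we associate the density
$u(r)=\eta(\lfloor r/\e\rfloor)$. For all $a\le b$,
\begin{equation}\label{riemann}
\Bigl|\e\sum_{\e x\in[a,b]}\eta(x)-\int_a^bu\Bigr|\le2\e .
\end{equation}
For this $u$ we write $f^\e,\hat f^\e,m^\e$ for
$F(\cdot\,;u),\hat F(\cdot\,;u),m(u)$, and we put $V^\e(r):=(m^\e-r)^+$. A
subscript $t$ on a function of $\eta$ means that it is evaluated at
$\eta=\eta^{(\e)}_{\e^{-2}t}$. Let
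$\Delta_\e h(r):=\e^{-2}[h(r+\e)+h(r-\e)-2h(r)]$.

\begin{lemma}\label{lem:drift}
For all $r\in\R$ we have $\cL f^\e(r)=\frac12\Delta_\e f^\e(r)+q^\e(r)$, where
\begin{equation}\label{source}
|q^\e|\le j,\qquad\text{and}\qquad
q^\e(r)=-j\ \text{ whenever }\ f^\e(r)\ge V^\e(r)+\e .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_x(r):=(1-|r/\e-x|)^+$. The transitions have the following effects.
\begin{equation}\label{jumps}
\begin{array}{l|c|c|c}
&\text{rate}&\text{increment of }f^\e&\text{increment of }m^\e\\ \hline
\text{exchange at }\{x-1,x\}&\frac12\e^{-2}&
\e\,[\eta(x-1)-\eta(x)]\,\Lambda_x&0\\
\text{death}&j/\e&-\min\{f^\e,\e\}&-\e\\
\text{birth}&j/\e&\e-\min\{\hat f^\e,\e\}&+\e
\end{array}
\end{equation}
The last line follows from \eqref{cone}, because a birth decreases $\hat f^\e$ by
$\min\{\hat f^\e,\e\}$. Now $\e[\eta(x-1)-\eta(x)]=\e^2\Delta_\e f^\e(\e x)$, and
$\Delta_\e f^\e$ is affine between consecutive points of $\e\Z$. So the
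exchanges contribute
$\frac12\sum_x\Delta_\e f^\e(\e x)\Lambda_x=\frac12\Delta_\e f^\e$. Births and
deaths contribute
\[
q^\e=j\bigl(1-\min\{f^\e/\e,1\}-\min\{\hat f^\e/\e,1\}\bigr),
\]
and \eqref{source} follows from $f^\e-V^\e=\min\{f^\e,\hat f^\e\}$.
\end{proof}

\section{Hydrodynamic limit}\label{sec:hydro}

We write $E$ for the expectation over the particle system. The expectation
$\E_r$ acts only on $W$, which is independent of the particles.

\subsection{The heat equation with a bounded source}

Let $|h|\le1$ and let $Z$ be a standard normal variable. The first two
derivatives of $G_sh$ at $r$ are the means of $s^{-1/2}Zh(r+\sqrt sZ)$ and
$s^{-1}(Z^2-1)h(r+\sqrt sZ)$, so they are bounded by $s^{-1/2}$ and $2s^{-1}$.
Since a minimum of two numbers is at most their geometric mean,
\begin{equation}\label{gauss}
|(G_sh)'|\le s^{-1/2},\qquad
|(G_sh)'(r)-(G_sh)'(y)|\le2\,|r-y|^{1/2}s^{-3/4}.
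\end{equation}

\begin{lemma}\label{lem:heat}
Let $q_s(r)$ be bounded and measurable and let
$g_t:=G_tf_0+\int_0^tG_{t-s}q_s\,ds$. Then $g$ is continuous on
$[0,\infty)\times\R$, $g_t\in C^1(\R)$ for $t>0$, and for every stopping time
$\tau\le t$
\begin{equation}\label{stop}
g_t(r)=\E_r\Bigl[g_{t-\tau}(W_\tau)+\int_0^\tau q_{t-s}(W_s)\,ds\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow by dominated convergence, using that $f_0$ is
Lipschitz and the first bound in \eqref{gauss}. By the Markov property,
$g_{t-s}(W_s)+\int_0^sq_{t-v}(W_v)\,dv$ is the conditional expectation of
$f_0(W_t)+\int_0^tq_{t-v}(W_v)\,dv$ given $(W_v)_{v\le s}$. It is therefore a
continuous martingale in $s\in[0,t]$, and \eqref{stop} is the optional stopping
theorem.
\end{proof}

\subsection{Removing the noise}

For each realization of the particle system define
\[
g^\e_t:=G_tf_0+\int_0^tG_{t-s}q^\e_s\,ds,\qquad
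D^\e_t(r):=|f^\e_t(r)-g^\e_t(r)|+|m^\e_t-m|+\e .
\]
Fix $T>0$ and let $e_\e:=\sup\{E D^\e_t(r):t\le T,\ r\in\R\}$.

\begin{lemma}\label{lem:noise}
There is a constant $C=C(j,T)$ such that $e_\e\le C(d_\e+\sqrt\e)$.
\end{lemma}

\begin{proof}
Combine \eqref{init} with \eqref{riemann} and let $b\to\infty$ or $a\to-\infty$.
This shows that $\|f^\e_0-f_0\|_\infty$ and
$\|\hat f^\e_0-\hat F(\cdot\,;\rho)\|_\infty$ are at most $d_\e+2\e$, whence
$|m^\e_0-m|\le2d_\e+4\e$. By \eqref{jumps}, $m^\e_t$ is a symmetric random walk
with $E(m^\e_t-m^\e_0)^2=2j\e t$.

It remains to bound $E|f^\e_t(r)-g^\e_t(r)|$. We apply Dynkin's formula to
$s\mapsto G_{t-s}f^\e_s(r)$ on $[0,t]$; for a fixed configuration this function
is absolutely continuous in $s$, by \eqref{gauss}. With
$\psi_s:=G_{t-s}f^\e_s$, Lemma~\ref{lem:drift} gives
\begin{equation}\label{dynkin}
f^\e_t(r)-g^\e_t(r)=G_t(f^\e_0-f_0)(r)
+\frac12\int_0^t(\Delta_\e\psi_s-\psi_s'')(r)\,ds+M_t .
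\end{equation}
Here $(M_s)_{s\le t}$ is a local martingale with $M_0=0$, and
$\frac{d}{ds}\langle M\rangle_s$ is the sum over all transitions of the rate
times the squared increment of $G_{t-s}f^\e(r)$.

The first term on the right of \eqref{dynkin} is bounded by $d_\e+2\e$. For the
second, $\Delta_\e\psi_s(r)$ is a weighted average of $\psi_s''$ over
$[r-\e,r+\e]$, and $\psi_s''=-(G_{t-s}u)'$ with $0\le u\le1$. By \eqref{gauss}
the second term is bounded by
$\sqrt\e\int_0^t(t-s)^{-3/4}ds=4\sqrt\e\,t^{1/4}$.

For the third term put $p_x:=G_{t-s}\Lambda_x(r)$. As $\sum_x\Lambda_x=1$ and
$\int\Lambda_x=\e$, we have $\sum_xp_x=1$ and $0\le p_x\le\e(t-s)^{-1/2}$. By
\eqref{jumps}, the exchange at $\{x-1,x\}$ changes $G_{t-s}f^\e(r)$ by at most
$\e p_x$, and a birth or a death changes it by at most $\e$. Hence
\[
\frac{d}{ds}\langle M\rangle_s\le\frac12\sum_xp_x^2+2j\e
\le\frac{\e}{2\sqrt{t-s}}+2j\e,
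\]
and so $EM_t^2\le\e(\sqrt t+2jt)$.
\end{proof}

\subsection{Hydrodynamic limit of interfaces}

\begin{proposition}\label{prop}
For all $t\le T$ and $r\in\R$,
\[
E|g^\e_t(r)-f_t(r)|\le e_\e+(1+2jT)\sqrt{e_\e}.
\]
Consequently both $g^\e_t(r)$ and $f^\e_t(r)$ converge to $f_t(r)$ in $L^1(P)$.
\end{proposition}

\begin{proof}
We use \eqref{stop} for $g^\e$, with the realization of the particle system held
fixed.

\emph{Lower bound.} Since $f^\e_s\ge V^\e_s$ and $|V^\e_s-V|\le|m^\e_s-m|$, we
have $g^\e_s\ge V-D^\e_s$. Also $g^\e_0=f_0$ and $q^\e\ge-j$. So for every
stopping time $\tau\le t$,
\[
g^\e_t(r)\ge\E_r[Y_\tau-j\tau]-\E_rD^\e_{t-\tau}(W_\tau).
\]
The value $f_t(r)$ is finite, because $Y_\tau\le f_0(W_\tau)$ and $f_0$ is
Lipschitz. Given $\kappa>0$, choose $\tau$ with
$\E_r[Y_\tau-j\tau]\ge f_t(r)-\kappa$. This $\tau$ does not depend on the
particles, so $E\,\E_rD^\e_{t-\tau}(W_\tau)\le e_\e$ by Fubini's theorem. Letting
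$\kappa\to0$,
\begin{equation}\label{lower}
E\bigl(f_t(r)-g^\e_t(r)\bigr)^+\le e_\e .
\end{equation}

\emph{Upper bound.} Let $\gamma>0$ and
\[
\sigma:=\min\bigl\{t,\ \inf\{s\in[0,t]:g^\e_{t-s}(W_s)\le V(W_s)+\gamma\}\bigr\}.
\]
For the fixed realization, $g^\e$ is a continuous function with $g^\e_0=f_0$.
Hence $\sigma$ is a stopping time of $W$ and
$g^\e_{t-\sigma}(W_\sigma)\le Y_\sigma+\gamma$.

At a space-time point where $g^\e>V+\gamma$ we have $f^\e-V^\e>\gamma-D^\e+\e$.
By \eqref{source}, at such a point $q^\e=-j$ if $D^\e\le\gamma$, and $q^\e\le j$
otherwise. In both cases $q^\e\le-j+2jD^\e/\gamma$. This applies to the points
$(t-s,W_s)$ with $s<\sigma$, so \eqref{stop} gives
\[
g^\e_t(r)\le\E_r[Y_\sigma-j\sigma]+\gamma
+\frac{2j}\gamma\int_0^t\E_rD^\e_{t-s}(W_s)\,ds .
\]
The first term on the right is at most $f_t(r)$ by \eqref{value}, and the others
do not involve $\sigma$. Therefore
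\begin{equation}\label{upper}
E\bigl(g^\e_t(r)-f_t(r)\bigr)^+\le\gamma+2jTe_\e/\gamma .
\end{equation}
Take $\gamma=\sqrt{e_\e}$ and add \eqref{lower} and \eqref{upper}. The last
assertion follows from Lemma~\ref{lem:noise}.
\end{proof}

\section{The macroscopic evolution}

\subsection{Regularity and existence of boundaries}\label{sec:reg}

\begin{lemma}\label{lem:reg}
Let $t>0$. Then $f_t\in C^1(\R)$, $\rho_t:=-f_t'$ takes values in $[0,1]$, and
\begin{equation}\label{support}
f_t(r)=0\ \text{ for }r\ge R(\rho)+\frac1{4j},\qquad
f_t(r)=m-r\ \text{ for }r\le L(\rho)-\frac1{4j}.
\end{equation}
In particular $\rho_t\in\cR$, $f_t=F(\cdot\,;\rho_t)$ and $m(\rho_t)=m$.
\end{lemma}

\begin{proof}
The functions $Eq^\e_s(y)$ are bounded by $j$. Along some sequence $\e\to0$ they
thus converge weakly-$*$ in $L^\infty((0,\infty)\times\R)$ to a function $q$. The
heat kernel is integrable over $(0,t)\times\R$, and $Eg^\e_t(r)\to f_t(r)$ by
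Proposition~\ref{prop}. Hence
\begin{equation}\label{duhamel}
f_t=G_tf_0+\int_0^tG_{t-s}q_s\,ds\qquad\text{for all }t\ge0,
\end{equation}
and $f_t\in C^1(\R)$ by Lemma~\ref{lem:heat}. Being the limit of $Ef^\e_t$, the
function $f_t$ is non increasing and $1$-Lipschitz, that is, $0\le\rho_t\le1$.

The choice $\tau=0$ gives $f_t\ge V$, so in \eqref{support} we need only upper
bounds. Note that $(|z|-\frac1{4j})^+\le jz^2$ for all $z$. Hence, for all
$y\in\R$,
\begin{align*}
f_0(y)&\le(R(\rho)-y)^+\le j(y-r)^2
&&\text{if }r\ge R(\rho)+\tfrac1{4j},\\
f_0(y)-(m-y)=\hat F(y;\rho)&\le(y-L(\rho))^+\le j(y-r)^2
&&\text{if }r\le L(\rho)-\tfrac1{4j}.
\end{align*}
For any $\tau\le t$ we have $Y_\tau\le f_0(W_\tau)$, $\E_rW_\tau=r$ and
$\E_r(W_\tau-r)^2=\E_r\tau$. So $\E_r[Y_\tau-j\tau]$ is at most $0$ in the first
case and at most $m-r$ in the second.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
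For $t=0$ the claim is \eqref{init}. Let $t>0$. We know from
Lemma~\ref{lem:reg} that $\rho_t\in\cR$. By \eqref{riemann}, the supremum in
\eqref{conv} is at most $2\e+2\|h^\e\|_\infty$, where $h^\e:=f^\e_t-f_t$.

Take $K>0$ such that $f_t(r)=0$ for $r\ge K$ and $f_t(r)=m-r$ for $r\le-K$. The
function $h^\e$ is $1$-Lipschitz and, by Proposition~\ref{prop}, tends to $0$ in
probability at every point. Hence $\sup_{[-K,K]}|h^\e|\to0$ in probability. For
$r\ge K$ we have $0\le h^\e(r)\le h^\e(K)$, because $f^\e_t$ is non negative and
non increasing. For $r\le-K$, the value $h^\e(r)=\hat f^\e_t(r)+m^\e_t-m$ lies
between $m^\e_t-m$ and $h^\e(-K)$, because $\hat f^\e_t$ is non negative and non
decreasing. Since $E|m^\e_t-m|\to0$ by Lemma~\ref{lem:noise}, we conclude that
$\|h^\e\|_\infty\to0$ in probability.
\end{proof}

\subsection{The delta evolution}\label{sec:delta}

Let $u$ be a density with median $m$ and values in $(0,1)$, and let $\kappa>0$.
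Define $r_-$ and $r_+$ by $\hat F(r_-;u)=F(r_+;u)=\kappa$. If $F(m;u)>\kappa$,
then $r_-<m<r_+$, and $\Gamma^\kappa u$ equals $1$ on $(-\infty,r_-]$, $u$ on
$(r_-,r_+)$ and $0$ on $[r_+,\infty)$. Otherwise
$\Gamma^\kappa u:=\one_{(-\infty,m]}$. Both $\Gamma^\kappa$ and $G_s$ preserve
the median. By \eqref{cone} and by Fubini's theorem, respectively,
\begin{equation}\label{cut}
F(\cdot\,;\Gamma^\kappa u)=\max\{F(\cdot\,;u)-\kappa,\,V\},\qquad
F(\cdot\,;G_su)=G_sF(\cdot\,;u),
\end{equation}
the second identity being valid for every density.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $w_t:=F(\cdot\,;\rho^\delta_t)$ and write $t=n\delta+\theta$ with
$0\le\theta<\delta$. By \eqref{delta} and \eqref{cut},
\[
w_0=f_0,\qquad w_{(k+1)\delta}=\max\{G_\delta w_{k\delta}-j\delta,\,V\},\qquad
w_t=G_\theta w_{n\delta}.
\]
This is the backward induction for the problem \eqref{value} with $\tau$
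restricted to the grid $\{\theta,\theta+\delta,\dots,t\}$. The value of the
restricted problem is therefore $w_t-j\theta$.

Given any $\tau\le t$, let $\bar\tau$ be the first grid point not smaller than
$\tau$. It is a stopping time and $\bar\tau\le\tau+\delta$. On $\{\tau=t\}$ we
have $Y_{\bar\tau}=Y_\tau$. On $\{\tau<t\}$ we have $Y_\tau=V(W_\tau)$ and
$Y_{\bar\tau}\ge V(W_{\bar\tau})$. Since $V$ is convex, $V(W)$ is a
submartingale, and thus $\E_rY_{\bar\tau}\ge\E_rY_\tau$. It follows that
\[
0\le f_t-(w_t-j\theta)\le j\delta .
\]
This proves the theorem, because
$\int_a^b(\rho^\delta_t-\rho_t)=(f_t-w_t)(b)-(f_t-w_t)(a)$.
\end{proof}

\subsection{The free boundary problem}

Here we use three standard facts about the heat operator in an open subset of
the plane.
\begin{enumerate}
\item[(i)] A continuous distributional solution of the heat equation is smooth.
\item[(ii)] A solution that attains its maximum or minimum over the set at
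$(t,r)$ is constant on every segment $\{t\}\times I$ that contains $(t,r)$ and
lies in the set. This is part of the strong maximum principle
\cite[Ch.~2]{Friedman}.
\item[(iii)] If $f$, $f'$ and $\partial_tf-\frac12f''$ are locally square
integrable, then so are $\partial_tf$ and $f''$. To see this, multiply by a
cutoff and apply Plancherel's theorem.
\end{enumerate}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By \eqref{duhamel} and Lemma~\ref{lem:heat}, $f$ is jointly continuous and
$\partial_tf=\frac12f''+q$ in the sense of distributions. For $t>0$, $\rho_t$ is
continuous on $\R$ by Lemma~\ref{lem:reg}, so \eqref{cone} shows that
$f_t(r)>V(r)$ exactly when $L_t<r<R_t$. Hence $\Omega$ is open.

If $(t,r)\in\Omega$, then $P\bigl(f^\e_t(r)\ge V^\e_t(r)+\e\bigr)\to1$, and so
$Eq^\e_t(r)\to-j$ by \eqref{source}. Thus $q=-j$ a.e.\ in $\Omega$. By (i),
$f+jt$ is a smooth solution of the heat equation in $\Omega$, and then so is
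$-f'$. If $\rho_t$ took the value $0$ or $1$ in $(L_t,R_t)$, it would be constant
there by (ii), which contradicts $\rho_t(L_t)=1$ and $\rho_t(R_t)=0$.

Outside $\Omega$ we have $f-V=0$ and $f'\in\{-1,0\}$. By (iii), $f-V$ is locally
absolutely continuous in $t>0$ for a.e.\ $r$, and $f'$ is locally absolutely
continuous in $r$ for a.e.\ $t$. The derivative of an absolutely continuous
function vanishes a.e.\ on each level set. So $\partial_tf=f''=0$ a.e.\ outside
$\Omega$, and we conclude that $q=-j\one_\Omega$ a.e. Testing \eqref{duhamel}
against $\varphi'$ now gives
\[
\int\varphi'(f_t-f_0)\,dr=\int_0^t\Bigl\{\frac12\int\varphi'''f_s\,dr
-j\int_{L_s}^{R_s}\varphi'\,dr\Bigr\}\,ds ,
\]
which is \eqref{weak} after an integration by parts.
\end{proof}

\section{Conclusions}

The hydrodynamic limit of the free boundary SSEP is minus the space derivative of
the value function \eqref{value}. Beyond the size and the rates of the jumps,
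what the proof uses about births and deaths is the drift condition
\eqref{source} and the symmetry of the motion of the median. The positions of the
extreme particle and hole are never estimated, and in fact \eqref{init} allows
them to start arbitrarily far away. The argument also gives a rate: by
Lemma~\ref{lem:noise} and Proposition~\ref{prop},
$E|f^\e_t(r)-f_t(r)|=O(d_\e^{1/2}+\e^{1/4})$, uniformly in $r\in\R$ and
$t\le T$.

The limit solves \eqref{fbp} in the sense of Theorem~\ref{thm3}. We have not
studied the regularity of the curves $L_t$ and $R_t$, and we do not claim that
the flux conditions hold pointwise.

\end{document}
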